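# MINIMAX COVARIANCE ESTIMATION IN DECOMPOSABLE GRAPHICAL GAUSSIAN MODELS

Claude

*Autonomous unpublished manuscript*

We determine the minimax risk under Stein's entropy loss for estimating the precision and covariance matrices of a Gaussian model Markov with respect to a given decomposable graph. No assumption is made on the eigenvalues or on the dimension $r$. For the precision matrix, we obtain the minimax risk and a minimax estimator exactly, for every graph and every sample size $n$. This risk depends on the graph only through its chromatic polynomial. For the covariance matrix, the minimax risk is asymptotic to $r/n+\sum_v\log(1+d_v/n)$, where $d_v$ counts the later neighbors of vertex $v$ in a perfect numbering, as soon as the largest clique has size $o(n)$. It can therefore be far smaller than the number of parameters divided by $n$. It is attained asymptotically by a closed-form generalized Bayes estimator from the $W_{P_G}$ family of Letac and Massam. The maximum likelihood estimator, the reference prior estimator and all hyper inverse Wishart estimators can miss it by an unbounded factor.

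**1. Introduction.** Graphical models make it possible to estimate an $r\times r$ covariance matrix $\Sigma$, or its inverse $\Omega$, from $n\ll r$ observations. For a decomposable graph $G$, Rajaratnam, Massam and Carvalho [15] cast this as a decision problem. They derived Bayes estimators from the $W_{P_G}$ priors of [13], which have a shape parameter for each clique, and found by simulation that these can greatly improve on maximum likelihood. They left open how the estimators and their eigenvalues behave when $r$ and $n$ are both large, and they had no optimality theory to guide the choice of shape parameters. Both questions call for a benchmark: the smallest maximum risk that any estimator can achieve.

For the complete graph, this benchmark is classical; see [8] for $\Sigma$ and [11] for $\Omega$. The argument uses the transitive action of the triangular group and the Hunt–Stein theorem [9]. Invariance has also been used for lattice and star-shaped models [10, 16]. A transitive linear action exists, however, only for homogeneous graphs, the decomposable graphs with no induced path on four vertices [5, 13]. This excludes most trees and most banded models.

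For general decomposable graphs, unbiased estimators and unbiased risk estimates are given in [17], and posterior contraction rates under bounded spectra in [1, 18]. Upper bounds in Kullback–Leibler divergence for vertex-by-vertex least squares appear in [2]. The minimax rate in total variation is known up to constants for all graphs [4], but it is informative only when $n$ exceeds the number of parameters. To our knowledge, the minimax risk under either of the two entropy losses of [15] has not been determined for general decomposable graphs.

In this paper we do so, exactly for one loss and to first order for the other. Let $\omega$ be the size of the largest clique. In a perfect numbering of the vertices, let $p_v$ and $d_v$ be the numbers of earlier and later neighbors of $v$. For $\Omega$, the minimax risk is infinite if $n\le\omega+1$, and otherwise equals

$$\sum_{v=1}^r\Big\{\log\frac{n-1}{(n-p_v-1)(n-p_v-2)}+E\log\chi^2_{n-p_v}\Big\}.$$

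For $\Sigma$, the ratio of the minimax risk to

$$\Phi_n(G)=\frac rn+\sum_{v=1}^r\log\Big(1+\frac{d_v}{n}\Big)\tag{1.1}$$

tends to one as $\omega/n\to0$, uniformly over all decomposable graphs.

The logarithm in (1.1) reflects a distortion of eigenvalues. The errors made in regressing $d_v$ variables on the same vertex $v$ accumulate in one direction, which the maximum likelihood estimator inflates by a factor of about $1+d_v/n$. That estimator pays $d_v/n$ for the inflation, whereas shrinking the direction costs only $\log(1+d_v/n)$.

Section 2 fixes notation. In Section 3, we prove three inequalities for the completion of an incomplete matrix, which take the place of group invariance. The minimax theorems are in Section 4. Section 5 compares existing estimators with these benchmarks, and two technical lemmas are proved in the Appendix.

**2. Preliminaries.** We use standard facts on decomposable graphs from [12]. Let $G=(V,E)$ have cliques $C_1,\dots,C_k$ in a perfect order. Put $S_j=C_j\cap(C_1\cup\dots\cup C_{j-1})$, with $S_1=\emptyset$, and $R_j=C_j\setminus S_j$. The sizes of $C_j,S_j,R_j$ are $c_j,s_j,b_j$, and $\omega=\max_jc_j$.

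Number the vertices $1,\dots,r$ so that $R_1$ comes first, then $R_2$, and so on. Let $\mathrm{pa}(v)$ be the set of earlier neighbors of $v$, and let $\mathrm{fa}(v)=\mathrm{pa}(v)\cup\{v\}$. For $v\in R_j$, the set $\mathrm{pa}(v)$ consists of $S_j$ and the earlier elements of $R_j$, so $\mathrm{fa}(v)$ is complete. We have $p_v=|\mathrm{pa}(v)|\le\omega-1$ and $d_v=|\{u:v\in\mathrm{pa}(u)\}|$. Coloring the vertices in order shows that the chromatic polynomial of $G$ is $\prod_v(t-p_v)$.

Let $P_G$ be the cone of positive definite matrices with zeros at the missing edges. Let $I_G$ be the space of symmetric incomplete matrices specified on the diagonal and on $E$, and let $\kappa$ be the projection onto $I_G$. The cone $Q_G\subset I_G$ consists of those $y$ whose clique blocks are positive definite. Each $y\in Q_G$ has a unique completion $\hat y$ with $\hat y^{-1}\in P_G$ [6]. A superscript $0$ denotes padding with zeros to size $r\times r$, and terms indexed by the empty set vanish. For $u\notin B$ with $B\cup\{u\}$ complete, put $y_{u\cdot B}=y_{uu}-y_{uB}y_B^{-1}y_{Bu}$. Also put

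$$a_v(y)=y_{\mathrm{pa}(v)}^{-1}\,y_{\mathrm{pa}(v),v},\qquad w_v(y)=e_v-a_v(y),$$

where $e_v$ is the $v$th unit vector and $a_v(y)$ is padded with zeros when necessary. The norm $\|\cdot\|$ is the Frobenius norm.

We observe $Z_1,\dots,Z_n$, independent $N_r(0,\Sigma)$, with $\Omega=\Sigma^{-1}\in P_G$. Equivalently, coordinate $v$ given the earlier coordinates follows a normal regression on $\mathrm{pa}(v)$, with coefficient vector $a_v$ and residual precision $\tau_v$. These parameters vary freely and, with $w_v=e_v-a_v$,

$$\Omega=\sum_v\tau_vw_vw_v^t,\qquad\det\Omega=\prod_v\tau_v.\tag{2.1}$$

Let $U=\sum_iZ_iZ_i^t$. For $n\ge\omega$, we have $\kappa(U)\in Q_G$ almost surely. Write $W_v=U_{v\cdot\mathrm{pa}(v)}$ and

$$\xi_v=\tau_vW_v,\qquad g_v=\tau_v^{1/2}\,U_{\mathrm{pa}(v)}^{1/2}\{a_v-a_v(U)\}.\tag{2.2}$$

Given the first $v-1$ coordinates of the sample, $\xi_v\sim\chi^2_{n-p_v}$ and $g_v\sim N_{p_v}(0,I)$ are independent. We denote the resulting product law of $(\xi_v,g_v)_{v\in V}$ by $\nu$.

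The two entropy losses are

$$L_\Sigma=\mathrm{tr}(\tilde\Sigma\Omega)-\log\det(\tilde\Sigma\Omega)-r,\qquad L_\Omega=\mathrm{tr}(\tilde\Omega\Sigma)-\log\det(\tilde\Omega\Sigma)-r.$$

The minimax risks $\mathcal R^\Sigma_n(G)$ and $\mathcal R^\Omega_n(G)$ are the infima, over all positive definite estimators, of the supremum of the risk over $\Omega\in P_G$. Under any law on $P_G$ for which the expectations below exist,

$$\min_{\tilde\Sigma}EL_\Sigma=\log\det E\Omega-E\log\det\Omega,\qquad\min_{\tilde\Omega}EL_\Omega=\log\det E\Sigma-E\log\det\Sigma.\tag{2.3}$$

We need the following facts from [3] on the hyper inverse Wishart law $HIW(m,y)$, where $m>0$ and $y\in Q_G$. For $u\notin B$ with $B\cup\{u\}$ complete, and for every $v$,

$$\frac{y_{u\cdot B}}{\Sigma_{u\cdot B}}\sim\chi^2_{m+|B|},\qquad a_v\mid\tau_v\sim N\big(a_v(y),\tau_v^{-1}y_{\mathrm{pa}(v)}^{-1}\big).\tag{2.4}$$

The prior $HIW(\delta,\theta)$ has posterior $HIW(\delta+n,\theta+\kappa(U))$.

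Finally, put $f(x)=x-\log x-1$ and $h(t)=E\log\chi^2_t$. The function $h$ is increasing, and the usual bounds for the digamma function give

$$\log(t-1)\le h(t)\le\log t-1/t\qquad(t>1).\tag{2.5}$$

**3. The geometry of a completion.** Fix $y\in Q_G$ and write $\hat y=TT^t$, with $T$ lower triangular and positive on the diagonal. Let $T_v$ be the $v$th row of $T$. For $B\subseteq V$, let $\mathcal V_B$ be the span of $\{T_u:u\in B\}$, and let $P_B$ be the orthogonal projection onto it. Since $\hat y$ is a covariance matrix in the model,

$$T^tw_v(y)=T_{vv}e_v,\qquad T_{vv}^2=y_{v\cdot\mathrm{pa}(v)}.\tag{3.1}$$

The space $\mathcal V_{\mathrm{pa}(v)}$ is supported on the first $v-1$ coordinates. Hence, for every $v$ and every complete $B$,

$$P_{\mathrm{fa}(v)}=P_{\mathrm{pa}(v)}+e_ve_v^t,\qquad P_B=T^t(y_B^{-1})^0T.\tag{3.2}$$

For a homogeneous graph, suitably numbered, the $P_{\mathrm{pa}(v)}$ are fixed coordinate projections. In general they move with $y$, and the next three lemmas limit how they can do so.

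LEMMA 3.1. *Let $\pi_{uv}$ be the $u$th diagonal entry of $P_{\mathrm{pa}(v)}$. For every nondecreasing function $\lambda$ on $\{0,\dots,\omega-1\}$ and every $v$,*

$$\sum_{u<v}\lambda(p_u)\,\pi_{uv}\ge\sum_{l=0}^{p_v-1}\lambda(l).$$

PROOF. Let $J_u$ be the projection onto the first $u$ coordinates. We claim that, for $v>u$, the space $J_u\mathcal V_{\mathrm{pa}(v)}$ is either zero or contained in $\mathcal V_{\mathrm{fa}(u')}$ for some $u'\le u$.

We use induction on $v$, and may assume that $\mathrm{pa}(v)$ is not empty. Let $v'$ be its largest element. Since $\mathrm{pa}(v)$ is complete, it is contained in $\mathrm{fa}(v')$. If $v'\le u$, take $u'=v'$. Otherwise, (3.2) gives $J_u\mathcal V_{\mathrm{pa}(v)}\subseteq J_u\mathcal V_{\mathrm{pa}(v')}$, and the induction hypothesis applies.

If $\pi_{uv}>0$, some vector of $\mathcal V_{\mathrm{pa}(v)}$ has a nonzero $u$th coordinate, which forces $u'=u$. The matrix $J_uP_{\mathrm{pa}(v)}J_u$ then has rank at most $p_u+1$ and eigenvalues at most one, so

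$$\sum_{i\le u}\pi_{iv}\le p_u+1.$$

Let $m(l)=\sum_{u:\,p_u<l}\pi_{uv}$. Applying the last inequality to the largest $u$ with $p_u<l$ and $\pi_{uv}>0$, if there is one, gives $m(l)\le l$. Also $m(l)\le\sum_u\pi_{uv}=p_v$. Summation by parts now yields

$$\begin{aligned}\sum_u\lambda(p_u)\pi_{uv}&=\lambda(0)p_v+\sum_{l=1}^{\omega-1}\{\lambda(l)-\lambda(l-1)\}\{p_v-m(l)\}\\&\ge\lambda(0)p_v+\sum_{l=1}^{p_v-1}\{\lambda(l)-\lambda(l-1)\}(p_v-l)=\sum_{l<p_v}\lambda(l).\qquad\square\end{aligned}$$

LEMMA 3.2. *Let $A=\sum_jt_jP_{B_j}$, where $t_j\ge0$ and $B_j\subseteq V$. Put $x_v=\sum_{j:\,v\in B_j}t_j$. Then*

$$\log\det(I+A)\le\sum_v\log(1+x_v).$$

PROOF. For $H\subseteq V$, we have $P_H\succeq P_{H\cap B_j}$, so $\mathrm{tr}(P_HP_{B_j})\ge|H\cap B_j|$. Therefore $\mathrm{tr}(P_HA)\ge\sum_{v\in H}x_v$, with equality for $H=V$. Since $P_H$ has rank $|H|$, Ky Fan's maximum principle shows that the eigenvalues of $A$ majorize $(x_v)$. The result follows from the concavity of $\log(1+x)$; see [14]. $\square$

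LEMMA 3.3. *For $u\in\mathrm{pa}(v)$, let $B_{uv}=\{i\in\mathrm{pa}(v):i<u\}$, which is a subset of $\mathrm{pa}(u)$. For any positive numbers $m_1,\dots,m_r$,*

$$\det\Big(\mathrm{diag}(m_u)+\sum_vP_{\mathrm{pa}(v)}\Big)\ge\prod_u\Big(m_u+\sum_{v:\,u\in\mathrm{pa}(v)}\frac{y_{u\cdot\mathrm{pa}(u)}}{y_{u\cdot B_{uv}}}\Big).$$

PROOF. Orthonormalizing the rows $T_u$, $u\in\mathrm{pa}(v)$, in increasing order gives $P_{\mathrm{pa}(v)}=\sum_uz_{uv}z_{uv}^t$. The last nonzero coordinate of $z_{uv}$ is the $u$th, and its square is $T_{uu}^2/y_{u\cdot B_{uv}}$.

Expand the determinant by the Cauchy–Binet formula, using the vectors $z_{uv}$ and $m_u^{1/2}e_u$. All terms are nonnegative. Keep only those that select, for each $u$, exactly one vector whose last nonzero coordinate is the $u$th. The corresponding minors are triangular, and their squares sum to the stated product. $\square$

**4. Minimax results.**

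4.1. *The precision matrix.* For $p\le n-3$, put

$$\lambda(p)=\frac{n-1}{(n-p-1)(n-p-2)},\qquad\rho_n(p)=\log\lambda(p)+h(n-p).$$

These are the constants known from the complete graph [11].

THEOREM 4.1. *Let $G$ be decomposable. If $n\le\omega+1$, then $\mathcal R_n^\Omega(G)=\infty$. If $n\ge\omega+2$, then*

$$\mathcal R_n^\Omega(G)=\sum_{v=1}^r\rho_n(p_v),\tag{4.1}$$

*where the $p_v$ are the roots of the chromatic polynomial of $G$. This is the risk, at every $\Omega\in P_G$, of the estimator*

$$\tilde\Omega^*=\sum_v\frac{w_v(U)\,w_v(U)^t}{\lambda(p_v)\,W_v}.\tag{4.2}$$

The risk of (4.2) is easy to compute, and the work lies in the lower bound. Under the improper prior $\prod_vda_v\,d\tau_v/\tau_v$, a change of variables shows that the posterior law of the variables (2.2) is again $\nu$. For $M>1$, let

$$D_M=\{M^{-1}\le\xi_v\le M\text{ and }|g_v|\le M\text{ for all }v\},$$

and let $\Pi_M$ be this posterior conditioned on $D_M$. The following lemma, proved in the Appendix, allows us to work with $\Pi_M$.

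LEMMA 4.1. *Let $n\ge\omega$. If $b$ is a constant such that $\min_{\tilde\Omega}E^{\Pi_M}L_\Omega\ge b$ for almost all samples, then $\mathcal R_n^\Omega(G)\ge\nu(D_M)\,b$.*

PROOF OF THEOREM 4.1. Let $n\ge\omega+2$. We have

$$w_v(U)^t\Sigma w_v(U)=\tau_v^{-1}\big\{1+g_v^tU_{\mathrm{pa}(v)}^{-1/2}\Sigma_{\mathrm{pa}(v)}U_{\mathrm{pa}(v)}^{-1/2}g_v\big\}.$$

Moreover, $E\xi_v^{-1}=1/(n-p_v-2)$ and $E\,\mathrm{tr}(\Sigma_{\mathrm{pa}(v)}U_{\mathrm{pa}(v)}^{-1})=p_v/(n-p_v-1)$. Each term of (4.2) therefore contributes exactly one to $E\,\mathrm{tr}(\tilde\Omega^*\Sigma)$. Since $-\log\det(\tilde\Omega^*\Sigma)=\sum_v\log\{\lambda(p_v)\xi_v\}$, the risk of $\tilde\Omega^*$ is the right-hand side of (4.1).

For the lower bound, let $n\ge\omega$, fix the sample, and take $y=\kappa(U)$ in Section 3. Until the end of the proof, expectations are under $\Pi_M$. The variables $\xi_v,g_v$, $v\in V$, remain independent, and $g_v$ is spherically symmetric. Write $\mu_v=E\xi_v^{-1}$ and $Eg_vg_v^t=\gamma_vI$, where $\gamma_v\le1$, with $\gamma_v=1$ if $p_v=0$. Then

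$$E\tau_v^{-1}=\mu_vW_v,\qquad Ea_v=a_v(U),\qquad\mathrm{Cov}(a_v)=\mu_v\gamma_vW_v\,U_{\mathrm{pa}(v)}^{-1}.$$

Let $\bar\Sigma=E\Sigma$. For $u<v$,

$$\Sigma_{vu}=a_v^t\Sigma_{\mathrm{pa}(v),u},\qquad\Sigma_{vv}=\tau_v^{-1}+a_v^t\Sigma_{\mathrm{pa}(v)}a_v.$$

The leading $(v-1)\times(v-1)$ block of $\Sigma$ is independent of $(a_v,\tau_v)$. Taking expectations shows that $\bar\Sigma$ belongs to the model, with regression coefficients $a_v(U)$ and residual variances $\lambda_vW_v$, where

$$\lambda_v=\mu_v\big\{1+\gamma_v\,\mathrm{tr}(\bar\Sigma_{\mathrm{pa}(v)}U_{\mathrm{pa}(v)}^{-1})\big\}.$$

In other words, $\bar\Sigma=T\,\mathrm{diag}(\lambda_v)\,T^t$. By (3.2) and (2.3),

$$\lambda_v=\mu_v\Big\{1+\gamma_v\sum_{u<v}\lambda_u\pi_{uv}\Big\},\qquad\min_{\tilde\Omega}EL_\Omega=\sum_v(\log\lambda_v+E\log\xi_v).\tag{4.3}$$

Suppose that $n\ge\omega+2$, and fix $\eta\in(0,1)$. For large $M$, we have $\mu_v\gamma_v\ge(1-\eta)/(n-p_v-2)$ for all $v$. Define recursively, for $p=0,\dots,\omega-1$,

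$$\lambda_\eta(p)=\frac{1-\eta}{n-p-2}\Big\{1+\sum_{l<p}\lambda_\eta(l)\Big\}.$$

This sequence is increasing. By (4.3), Lemma 3.1 and induction on $v$, we obtain $\lambda_v\ge\lambda_\eta(p_v)$ for every sample. Lemma 4.1, with $M\to\infty$, gives

$$\mathcal R_n^\Omega(G)\ge\sum_v\{\log\lambda_\eta(p_v)+h(n-p_v)\}.$$

At $\eta=0$, induction on $p$ gives $1+\sum_{l<p}\lambda_0(l)=(n-1)/(n-p-1)$, and hence $\lambda_0(p)=\lambda(p)$. Letting $\eta\to0$ proves (4.1).

Now let $n=\omega+1$. The $v$th term of the sum in (4.3) is at least $\log\mu_v+E\log\xi_v$, which is nonnegative by Jensen's inequality. Some vertex has $p_v=\omega-1$. For this vertex $n-p_v=2$, so $\mu_v\to\infty$ as $M\to\infty$, while $E\log\xi_v\to h(2)$. Lemma 4.1 gives $\mathcal R_n^\Omega(G)=\infty$. The same holds for smaller $n$, because observations can be discarded. $\square$

4.2. *The covariance matrix.* Under a $W_{P_G}$ prior with shape $(\alpha,\beta)$ and scale $\theta$, the Bayes estimator for $L_\Sigma$ is the inverse of

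$$\sum_{j=1}^k\big\{(n-2\alpha_j)(y_{C_j}^{-1})^0-(n-2\beta_j)(y_{S_j}^{-1})^0\big\},\qquad y=\theta+\kappa(U);\tag{4.4}$$

see Propositions 3.2 and 5.1 of [15]. We take $\theta=0$, $\alpha_j=s_j/2$ and $\beta_j=c_j/2$. When a separator is repeated, its $\beta_j$ are replaced by their average, which does not change (4.4). For $n>\omega$, the posterior shape parameters satisfy the conditions in Section 3.1 of [15]. The resulting generalized Bayes estimator is

$$\tilde\Sigma^*=\Big[\sum_{j=1}^k\big\{(n-s_j)(U_{C_j}^{-1})^0-(n-c_j)(U_{S_j}^{-1})^0\big\}\Big]^{-1}.\tag{4.5}$$

THEOREM 4.2. *For every decomposable graph $G$ and every $n>\omega$,*

$$\frac{\Phi_n(G)}{(1+\sqrt{\omega/n})^3}\le\mathcal R_n^\Sigma(G)\le\sup_{\Omega\in P_G}EL_\Sigma(\tilde\Sigma^*)\le\frac{1+2/n}{(1-\omega/n)^3}\,\Phi_n(G).$$

*In particular, along any sequence of graphs with $\omega/n\to0$, we have $\mathcal R_n^\Sigma(G)\sim\Phi_n(G)$ and $\tilde\Sigma^*$ is asymptotically minimax.*

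For $n\ge2\omega$, the theorem determines $\mathcal R_n^\Sigma(G)$ up to an absolute constant. It also shows that the choice of perfect order does not affect $\Phi_n(G)$ to first order.

To prepare the proof, take $y=\kappa(U)$ in Section 3 and write $P_j=P_{S_j}$. By (3.2), $E_j=P_{C_j}-P_j$ is the projection onto the coordinates in $R_j$. With $N_j=n-s_j$,

$$\tilde\Sigma^*=TFT^t,\qquad F=(N+A)^{-1},\qquad N=\sum_jN_jE_j,\qquad A=\sum_jb_jP_j.\tag{4.6}$$

In particular, $\tilde\Sigma^*$ is positive definite. For complete $B$, put

$$t(B)=\mathrm{tr}(FP_B),\qquad q(B)=t(B)^2+\|P_BFP_B\|^2.$$

The next lemma is an instance of the Stein–Haff identity [7], which was extended to decomposable graphs in [17]. We prove the form we need in the Appendix.

LEMMA 4.2. *For $n>\omega$,*

$$\begin{aligned}E\,\mathrm{tr}(\tilde\Sigma^*\Omega)=E\sum_j\big\{&(n-c_j-1)\,t(C_j)-(n-s_j-1)\,t(S_j)\\&+(n-s_j)\,q(C_j)-(n-c_j)\,q(S_j)\big\}.\end{aligned}$$

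PROOF OF THEOREM 4.2. We begin with the upper bound. Put $n_0=n-\omega$, $x_j=\mathrm{tr}(FE_j)$ and $t_j=t(S_j)$. Subtracting

$$r=\mathrm{tr}\,F(N+A)=\sum_j\{(n-s_j)t(C_j)-(n-c_j)t(S_j)\}$$

from the identity of Lemma 4.2 gives $E\,\mathrm{tr}(\tilde\Sigma^*\Omega)-r=EX$, where

$$\begin{aligned}X=\sum_j\big\{&N_j\big(x_j^2+2x_jt_j+\|E_jFE_j\|^2+2\|P_jFE_j\|^2\big)\\&+b_j\big(t_j^2+\|P_jFP_j\|^2\big)-(b_j+1)x_j-2b_jt_j\big\}.\end{aligned}$$

Since $F\preceq N^{-1}$, we have $N_jE_jFE_j\preceq E_j$. Hence $N_jx_j\le b_j$ and $N_j\|E_jFE_j\|^2\le x_j$, and so

$$X\le2\sum_jN_j\|P_jFE_j\|^2+\sum_jb_j\big(t_j^2+\|P_jFP_j\|^2\big).\tag{4.7}$$

We bound both sums in terms of $\mathrm{tr}(FA)=\sum_jb_jt_j$. As $F\preceq I/n_0$, we have $t_j\le(\omega-1)/n_0$ and $\|P_jFP_j\|^2\le t_j/n_0$. The second sum in (4.7) is therefore at most $\omega\,\mathrm{tr}(FA)/n_0$.

For the first sum, let $\Gamma=N^{1/2}FN^{1/2}$. Then $0\prec\Gamma\preceq I$ and $\mathrm{tr}(I-\Gamma)=\mathrm{tr}(FA)$. Because $P_jE_j=0$,

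$$N_j^{1/2}P_jFE_j=N_j^{1/2}P_j(F-N^{-1})E_j=-P_jN^{-1/2}(I-\Gamma)E_j.$$

It follows that

$$\sum_jN_j\|P_jFE_j\|^2\le\|I-\Gamma\|^2/n_0\le\mathrm{tr}(FA)/n_0.$$

Finally, $\mathrm{tr}(I-\Gamma)\le-\log\det\Gamma$. With $\Lambda=\log\det(I+N^{-1}A)=-\log\det\Gamma$, we have shown that

$$X\le\frac{\omega+2}{n_0}\,\Lambda.\tag{4.8}$$

Write $d_v=d_v'+d_v''$, where $d_v'=\sum_{j:\,v\in S_j}b_j$ and $d_v''$ counts the later neighbors of $v$ in its own set $R_j$. Since $N\succeq n_0I$, Lemma 3.2 gives, for every sample,

$$\Lambda\le\log\det(I+A/n_0)\le\sum_v\log(1+d_v'/n_0).\tag{4.9}$$

Next, by (2.1) and (4.6),

$$-\log\det(\tilde\Sigma^*\Omega)=\Lambda+\sum_j\sum_{v\in R_j}(\log N_j-\log\xi_v).$$

For $v\in R_j$, (2.5) gives $\log N_j-h(n-p_v)\le(1+p_v-s_j)/n_0$. The sum of $p_v-s_j$ over all vertices counts the edges inside the sets $R_j$, so it equals $\sum_vd_v''$. Combining this with (4.8) and (4.9),

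$$EL_\Sigma(\tilde\Sigma^*)\le\frac{n+2}{n_0}\Big[\frac r{n_0}+\sum_v\Big\{\frac{d_v''}{n_0}+\log\Big(1+\frac{d_v'}{n_0}\Big)\Big\}\Big].\tag{4.10}$$

For $x,z\ge0$, we have $\log(1+x+z)-\log(1+x)\ge z/(1+x+z)$, and therefore

$$z+\log(1+x)\le\log(1+x+z)+\frac{z(x+z)}{1+x+z}\le(1+z)\log(1+x+z).$$

We apply this with $x=d_v'/n_0$ and $z=d_v''/n_0$, for which $1+z\le n/n_0$. By concavity, $\log(1+d_v/n_0)\le(n/n_0)\log(1+d_v/n)$. The square bracket in (4.10) is thus at most $(n/n_0)^2\Phi_n(G)$, which proves the upper bound.

For the lower bound, we compute a Bayes risk. Let $\varepsilon=\sqrt{\omega/n}$ and use the prior $HIW(\delta,\kappa(I))$ with $\delta=1+n\varepsilon$. The posterior is $HIW(m,y)$, with $m=\delta+n$ and $y=\kappa(I+U)$, and we now apply Section 3 to this $y$. By (2.1), (2.4), (3.1) and (3.2),

$$T^tE(\Omega\mid U)\,T=\mathrm{diag}(m+p_u)+\sum_vP_{\mathrm{pa}(v)},$$

$$E(\log\det\Omega\mid U)=\sum_uh(m+p_u)-\log\det\hat y.$$

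By (2.3), (2.5) and Lemma 3.3, the posterior expected loss of any estimator is at least

$$\sum_u\frac1{m+p_u}+\sum_u\log\Big(1+\frac1{m+p_u}\sum_{v:\,u\in\mathrm{pa}(v)}e^{Y_{uv}}\Big),\qquad Y_{uv}=\log\frac{y_{u\cdot\mathrm{pa}(u)}}{y_{u\cdot B_{uv}}}.\tag{4.11}$$

We average (4.11) over the marginal law of the sample. Applying (2.4) to both the posterior and the prior gives

$$E\log y_{u\cdot B}=h(m+|B|)+E\log\Sigma_{u\cdot B}=h(m+|B|)-h(\delta+|B|).$$

Since $|B_{uv}|\le p_u\le\omega-1$ and $h$ is increasing, (2.5) yields

$$EY_{uv}\ge h(\delta)-h(\delta+\omega-1)\ge\log\frac{\delta-1}{\delta+\omega-1}=-\log(1+\varepsilon).$$

The expression (4.11) is increasing and convex in the $Y_{uv}$, and $m+p_u\le n(1+\varepsilon)^2$. By Jensen's inequality, the Bayes risk is at least

$$\frac r{n(1+\varepsilon)^2}+\sum_u\log\Big(1+\frac{d_u}{n(1+\varepsilon)^3}\Big)\ge\frac{\Phi_n(G)}{(1+\varepsilon)^3}.$$

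A Bayes risk cannot exceed the minimax risk, so the proof is complete. $\square$

The theorem also controls the relative error in the eigenvalues, however widely they are spread.

COROLLARY 4.1. *Let $l_1\ge\dots\ge l_r$ be the eigenvalues of $\Sigma$, and let $\tilde l_1\ge\dots\ge\tilde l_r$ be those of $\tilde\Sigma^*$. For $n>\omega$ and every $\Omega\in P_G$,*

$$E\,\frac1r\sum_if(\tilde l_i/l_i)\le\frac{1+2/n}{(1-\omega/n)^3}\,\frac{\Phi_n(G)}r,\qquad\text{and}\qquad\frac{\Phi_n(G)}r\le\frac\omega n.$$

PROOF. The trace inequality $\mathrm{tr}(\tilde\Sigma^*\Sigma^{-1})\ge\sum_i\tilde l_i/l_i$ (see [14]) gives $\sum_if(\tilde l_i/l_i)\le L_\Sigma$. Also $\Phi_n(G)\le(r+|E|)/n\le r\omega/n$. $\square$

**5. Risk comparisons.** We now measure other estimators against the two benchmarks. The maximum likelihood estimator in the graphical model is denoted by $mle_g$.

5.1. *The precision matrix.* The $mle_g$ of $\Omega$ is (4.2) with $\lambda(p_v)$ replaced by $1/n$. For $n\ge\omega+2$, the calculation in the proof of Theorem 4.1 shows that its risk is

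$$\mathcal R_n^\Omega(G)+\sum_vf\big(n\lambda(p_v)\big).$$

In the two-clique example of [15], $r=100$, the cliques have sizes 70 and 40, and the separator has size 10. At $n=100$, our formulas give 154.4 for the $mle_g$ and 44.2 for the minimax risk. The simulated risks in Table 1 of [15] are 154.6 for the $mle_g$ and 60.71 for the reference prior.

For a banded precision matrix with $q$ superdiagonals, $p_v=\min(v-1,q)$. Suppose that $n\to\infty$, $q/n\to c\in(0,1)$ and $r/q\to\infty$. The minimax risk per variable then tends to $-\log(1-c)$, while that of the $mle_g$ tends to $(1-c)^{-2}-1+\log(1-c)$.

5.2. *The covariance matrix.* All trees on $r$ vertices have the same value of $\mathcal R_n^\Omega$, but not of $\mathcal R_n^\Sigma$. If $n\to\infty$ and $r/n\to\infty$, then $\mathcal R_n^\Sigma$ is asymptotic to $2r/n$ for a path and to $r/n$ for a star.

The $mle_g$ of $\Sigma$ does not benefit from this. It satisfies $E\,\mathrm{tr}(\tilde\Sigma\Omega)=r$, so for $n>\omega$ its risk is

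$$\sum_v\{\log n-h(n-p_v)\}\ge(r+|E|)/n.\tag{5.1}$$

To treat the Bayes estimators, let $\tilde\Sigma^{-1}\in P_G$ have residual precisions $\tilde\tau_v$. Since $w_v^t\tilde\Sigma w_v\ge1/\tilde\tau_v$, (2.1) gives

$$L_\Sigma\ge\sum_vf(\tau_v/\tilde\tau_v).\tag{5.2}$$

If $v$ has no later neighbor and lies in $R_j$, the estimator (4.4) has

$$\tilde\tau_v=(n-2\alpha_j)/y_{v\cdot\mathrm{pa}(v)}.\tag{5.3}$$

For a fixed scale $\theta\in Q_G$, this is bounded above by $(n-2\alpha_j)/\theta_{v\cdot\mathrm{pa}(v)}$. Letting $\tau_v\to\infty$ in (5.2) then shows that the maximum risk is infinite.

It remains to consider $\theta=0$. The hyper inverse Wishart has $2\alpha_j=1-\delta-c_j$, and the reference prior of [15] has $\alpha_j=0$. Let $G_{q,\ell}$ consist of a complete set of $q$ hubs, $\ell$ leaves each joined to all the hubs, and $\ell$ isolated vertices.

PROPOSITION 5.1. *Let $q\ge1$ and $n\ge2(q+1)$. Then*

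$$\limsup_{\ell\to\infty}\ \ell^{-1}\mathcal R_n^\Sigma(G_{q,\ell})\le24/n.$$

*At every $\Omega\in P_{G_{q,\ell}}$, the risk of the $mle_g$ is at least $\ell q/n$. The risks of the reference prior estimator and of the $HIW(\delta,0)$ estimator, for any $\delta>-n$, are at least $\ell q^2/(4n^2)$.*

PROOF. Number the hubs first. Only the hubs have later neighbors, so

$$\Phi_n(G_{q,\ell})\le\frac{2\ell+q}n+q\log\Big(1+\frac{\ell+q}n\Big).$$

The factor in the upper bound of Theorem 4.2 is at most 12, which gives the first claim. The second follows from (5.1).

By (5.2), (5.3) and the convexity of $f$, a leaf or an isolated vertex in $R_j$ contributes at least $f\{(n-p_v)/(n-2\alpha_j)\}$ to the risk. Under the reference prior, each leaf thus contributes at least $f(1-q/n)\ge q^2/(2n^2)$.

Under the $HIW(\delta,0)$, a leaf and an isolated vertex together contribute at least $f(x_1)+f(x_2)$, where $x_1=(n-q)/(n+\delta+q)$ and $x_2=n/(n+\delta)$. The ratio $z=x_1/x_2$ is at most $1-q/n$. Minimizing over $x_2$ with $z$ fixed gives

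$$f(x_1)+f(x_2)\ge\log\frac{(1+z)^2}{4z}\ge\frac{(1-z)^2}4\ge\frac{q^2}{4n^2}.\qquad\square$$

Take, for example, $q$ of order $n^{3/4}$ and $\ell$ sufficiently large. Then $\tilde\Sigma^*$ is asymptotically minimax. The $mle_g$ loses a factor of order at least $n^{3/4}$, and the reference prior and every hyper inverse Wishart lose a factor of order at least $n^{1/2}$. One shape parameter, however it is chosen, is therefore not enough to attain the minimax rate.

**6. Discussion.** We have found the minimax risk for the precision matrix of every decomposable model at every sample size. For the covariance matrix, we have found it to first order whenever the cliques are small relative to $n$. The results give a theoretical basis for the thesis of [15] that different layers of a graph need different amounts of shrinkage, and they supply the explicit choice $\alpha_j=s_j/2$, $\beta_j=c_j/2$.

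Some questions remain open. When $\omega/n$ tends to a limit in $(0,1)$, Theorem 4.2 determines $\mathcal R_n^\Sigma(G)$ only up to a factor depending on that limit. We make no claim of admissibility, and shrinkage toward a well-chosen target can do better than our estimators near that target. For a nondecomposable graph, our theorems give only the bounds inherited from its decomposable subgraphs and supergraphs.

## APPENDIX

**A.1. Proof of Lemma 4.1.** We may assume that $b\ge0$. Consider the proper prior under which all parameters are independent, $\log\tau_v$ is uniform on $[-t_0,t_0]$, and $a_v$ is uniform on $[-t_v,t_v]^{p_v}$. Call its support the box. The posterior is the posterior of the improper prior, conditioned on the box.

For a given sample, regard $D_M$ as a set of parameter values through (2.2). Let $\mathcal G$ be the set of samples for which $D_M$ lies inside the box. On $\mathcal G$, the posterior dominates the measure $\nu(D_M)\Pi_M$. Since the loss is nonnegative, the Bayes risk is at least $P(\mathcal G)\,\nu(D_M)\,b$. It suffices to show that $P(\mathcal G)$ can be made arbitrarily close to one.

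Fix $\eta>0$ and choose $M'\ge M$ with $\nu(D_{M'})\ge1-\eta$. With probability at least $1-\eta$, the true parameter lies in $D_{M'}$. In that case, every $(a',\tau')\in D_M$ satisfies

$$|\log\tau_v'-\log\tau_v|\le2\log M',\qquad|a_v'-a_v|\le Y_v:=2M'^{3/2}\,W_v^{1/2}\,\|U_{\mathrm{pa}(v)}^{-1/2}\|.$$

First choose $t_0$ so that, with probability at least $1-\eta$, every $\log\tau_v$ is farther than $2\log M'$ from $\pm t_0$.

The variable $Y_v$ is finite almost surely. As $W_v=\xi_v/\tau_v$, its marginal law depends only on $t_0,\dots,t_{v-1}$. For any $x>0$, the probability that $a_v$ is within distance $Y_v$ of the boundary of its cube is at most $P(Y_v>x)+p_vx/t_v$. We can therefore choose $t_1,\dots,t_r$ in turn so that each of these probabilities is at most $\eta/r$. Then $P(\mathcal G)\ge1-3\eta$. $\square$

**A.2. Proof of Lemma 4.2.** By [3], $y=\kappa(U)$ has the hyper Wishart density on $Q_G$,

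$$\phi(y)\propto e^{-\mathrm{tr}(\hat y\Omega)/2}\prod_j\frac{(\det y_{C_j})^{(n-c_j-1)/2}}{(\det y_{S_j})^{(n-s_j-1)/2}}.$$

Here $\mathrm{tr}(\hat y\Omega)$ is linear in $y$, because $\Omega\in P_G$. Consider the smooth vector field $g(y)=\kappa(\tilde\Sigma^*(y))$ on $Q_G$. For complete $B$, (3.2) and (4.6) give $\mathrm{tr}(g_By_B^{-1})=t(B)$. Hence

$$\frac{2\,\mathrm{div}(\phi g)}\phi=-\mathrm{tr}(\tilde\Sigma^*\Omega)+\sum_j\{(n-c_j-1)t(C_j)-(n-s_j-1)t(S_j)\}+2\,\mathrm{div}\,g.\tag{A.1}$$

Differentiating (4.5) shows that the Jacobian of $g$ is $\sum_j\{(n-s_j)\mathcal J_{C_j}-(n-c_j)\mathcal J_{S_j}\}$, where $\mathcal J_B$ is the linear map on $I_G$ given by

$$\mathcal J_B(z)=\kappa\big(\tilde\Sigma^*(y_B^{-1}z_By_B^{-1})^0\,\tilde\Sigma^*\big).$$

This map factors through $z\mapsto z_B$. Its trace is therefore that of the map $z\mapsto HzH^t$ on symmetric $B\times B$ matrices, with $H=\tilde\Sigma_B^*y_B^{-1}$. That trace is $\frac12\{(\mathrm{tr}H)^2+\mathrm{tr}H^2\}=\frac12q(B)$. Consequently,

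$$2\,\mathrm{div}\,g=\sum_j\{(n-s_j)q(C_j)-(n-c_j)q(S_j)\}.\tag{A.2}$$

It remains to show that (A.1) has expectation zero. Since $0\prec F\preceq I$, we have $\tilde\Sigma^*\preceq\hat y$. The first term on the right of (A.1) is thus integrable, and the others are bounded. Let

$$\Psi(y)=\sum_j\log\big(\mathrm{tr}\,y_{C_j}+\mathrm{tr}\,y_{C_j}^{-1}\big).$$

The sublevel sets of $\Psi$ are compact in $Q_G$. As $0\preceq g_{C_j}\preceq y_{C_j}$, the derivative of $\Psi$ along $g$ is at most $k$ in absolute value.

Let $\zeta$ be a smooth function with values in $[0,1]$, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. For $R>0$, the field $\zeta(\Psi/R)\,\phi g$ has compact support, so its divergence integrates to zero. Therefore

$$\Big|E\,\zeta(\Psi/R)\,\frac{\mathrm{div}(\phi g)}\phi\Big|\le\frac{k\sup|\zeta'|}R.$$

Letting $R\to\infty$ and using dominated convergence, we see that (A.1) has expectation zero. Together with (A.2), this proves the lemma. $\square$
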